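# Sharp convergence thresholds for the overlapping parallel Schwarz method for time-harmonic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-level parallel Schwarz method with impedance transmission conditions on a chain of overlapping subdomains of width $L$. For a rectangular waveguide with wave number $k$ and absorption $ik\sigma$, Bootland, Dolean, Kyriakis and Pestana proved that the method scales when $\sigma\ge k$. We prove that $\sigma L\ge 2/e$ suffices for every wave number, overlap, cross-section and number of subdomains, and that the constant $2/e$ is optimal. We also obtain an explicit $k$-robust convergence rate. For the interior impedance problem we prove scalable convergence without absorption. In a rectangle of height $H$ it suffices that $L\ge\min\{H/3,\ H/4+1/k\}$, and the constant $1/4$ is optimal.

## 1. Setting and results

### 1.1 The method

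Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain. Take points $z_0<\dots<z_N$, widths $L_j=z_j-z_{j-1}$ and half-overlaps $\delta_j>0$, and set
$$\Omega_j=(z_{j-1}-\delta_{j-1},\,z_j+\delta_j)\times D,\qquad \Omega=\bigcup_{j=1}^N\Omega_j .$$
The decomposition is *uniform* if $L_j=L$ and $\delta_j=\delta$ for all $j$. Otherwise we assume $\delta_{j-1}+\delta_j\le L_j$.

We consider
$$-\partial_z^2u+Au+(ik\sigma-k^2)u=f\quad\text{in }\Omega,$$
where $k>0$ and $A=-\Delta$ on $D$. The data $(-\partial_z+\alpha)u$ and $(\partial_z+\alpha)u$ are prescribed at the left and right ends. There are three cases.

* **Helmholtz waveguide:** Dirichlet or Neumann conditions on $\partial D$, with $\alpha=ik$ and $\sigma>0$.
* **Helmholtz free space:** $\partial_\nu u+iku=0$ on $\partial D$, with $\alpha=ik$ and $\sigma\ge0$.
* **Maxwell waveguide:** as in the first case, but with $\alpha=ik+\sigma$. For $d=1$ this is the scalar reduction of the transverse electric Maxwell problem in [1, §4.2].

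One Schwarz step solves the equation on all $\Omega_j$ simultaneously. The data $(\mp\partial_z+\alpha)u$ at the ends of $\Omega_j$ are taken from the previous iterates on $\Omega_{j\mp1}$. The local problems are well posed in $H^1$ for $L^2$ data. This follows from Lax–Milgram if $\sigma>0$, and from the standard theory of the interior impedance problem if $\sigma=0$.

Let $T_N$ be the error propagation operator on the interface data in $L^2(D)^{2(N-1)}$. Bounds on $T_N^n$ give $H^1$ bounds on the local errors. We say that the method *diverges* if $T_N$ has an eigenvalue of modulus greater than one. A *planar waveguide* is one with $D=(0,H)$. Throughout, $K=1$ for waveguides and $K=1+\sqrt2$ for free space.

### 1.2 Previous results

Bootland, Dolean, Kyriakis and Pestana [1] treat uniform decompositions of planar waveguides. For each Fourier mode the iteration matrix is block Toeplitz, and they show that its limiting spectrum lies in the union of a curve and two possible outliers. They deduce that the modal convergence factors, in the limit $N\to\infty$, are below one if $\sigma\ge k$, or if $\sigma,\delta,L$ are "sufficiently large". They prove $k$-robustness when $\sigma\sim k$ and $L,\delta\sim1/k$. Free space is treated only numerically. Dolean, Tonnoir and Tournier [2] extend this framework to three-dimensional Maxwell waveguides.

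Graham, Spence and Zou [3] and Gong, Graham and Spence [4] prove $k$-independent GMRES bounds for a related preconditioner on general decompositions. Roughly, these require $\sigma\delta$ to be large.

For $\sigma=0$, the non-overlapping method converges [5]. With overlap, Gong, Gander, Graham, Lafontaine and Spence [6] prove power contractivity on strips under conditions on the norms of impedance-to-impedance maps, which they verify in certain cases. Lafontaine and Spence [7] obtain high-frequency power contractivity for a model with two subdomains and large overlap. High-frequency results for PML transmission conditions, on a fixed decomposition, are in [8].

Gander and Zhang [9, 10] evaluate the Fourier convergence factors numerically. They observe that lateral impedance conditions act like damping, and this observation underlies Theorem 3.

### 1.3 New results

To my knowledge the following three theorems are new. Define
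$$\sigma_0=\min\Big\{\frac2{eL},\frac{k\delta}L,\frac{k^2\delta}4,\frac k4\Big\}\ \ \text{(Helmholtz)},\qquad
\sigma_0=\min\Big\{\frac2{eL},\frac{k\delta}L,k^2\delta,\frac k2\Big\}\ \ \text{(Maxwell)}.$$

**Theorem 1 (absorption threshold).** Let the decomposition be uniform.

(a) If $\sigma\ge\sigma_0$, there is $q<1$, independent of $N$ and $D$, such that $\|T_N^n\|\le Kq^n$ for all $N$ and $n$.

(b) The constant $2/e$ is optimal for both Helmholtz and Maxwell. Fix a planar waveguide and $\sigma,L$ with $0<\sigma L<2/e$, and let $\delta=\pi e/(4k)$. For every sufficiently large $k$, the method diverges for all large $N$.

(c) The threshold $\sigma_0$ is optimal up to an absolute constant whenever $2\delta\le L$. If $0<\sigma\le10^{-3}\sigma_0$, there is a planar waveguide on which the method diverges for all large $N$.

Thus, for subdomains of fixed size, the absorption coefficient $k\sigma$ need only be of order $k$, instead of $k^2$.

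**Theorem 2 (rate).** Let the decomposition, uniform or not, satisfy $L_j\ge L\ge4/k$ and $\delta_j\ge\delta$. Suppose that $\kappa:=2/(e\sigma L)<1$, and put
$$\gamma=\min\{1,\ (\sigma\delta)^{1/2},\ (k^2\sigma\delta^3)^{1/4}\}.$$
Then, for all $N$ and $n$,
$$\|T_N^n\|\le 8\gamma^{-1/2}K\exp\big(-n(1-\kappa)\gamma/14\big).$$
The factor $8\gamma^{-1/2}$ can be omitted if all $\delta_j$ are equal.

The order $\gamma$ is optimal. For a uniform decomposition with parameters $L,\delta$ as above and $\sigma\delta\le1$, some planar Helmholtz waveguide has $\liminf_N\rho(T_N)\ge1-5\gamma$, where $\rho$ is the spectral radius.

For fixed $\sigma,\delta,L$, the upper bound is independent of $k$ once $k^2\ge\sigma/\delta$.

**Theorem 3 (no absorption needed).** Consider the free-space problem with a uniform decomposition and any $k>0$, $\delta>0$, $\sigma\ge0$. In each of the following cases there are $C$ and $q<1$, independent of $N$, such that $\|T_N^n\|\le Cq^n$ for all $N$ and $n$.

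(a) $D=(0,H)$ and $L\ge\min\{H/3,\ H/4+1/k\}$.

(b) $D$ is star-shaped with respect to a ball centred at $0$, and $L\ge2\sqrt3\,\ell$, where $\ell=\operatorname{ess\,sup}_{\xi\in\partial D}|\xi|^2/(\xi\cdot\nu)$.

The constant $1/4$ in (a) is optimal:

(c) Let $D=(0,H)$, $\sigma=0$ and $L<H/4$. Let $k\to\infty$ along a sequence, with $\delta=\delta(k)$ bounded and
$$\liminf|\sin(kL)\sin(2k\delta)|>4L/H.$$
For all large $k$ in the sequence, the method diverges for all large $N$.

Sequences as in (c) exist for $\delta=\pi/(4k)$, and for any fixed $\delta$ with $\delta/L$ irrational. The constants $C,q$ in Theorem 3 depend on $k$, and for $q$ this is unavoidable (§7).

The divergence statements use Proposition 5, which sharpens the limiting-spectrum theorem of [1]: the whole curve is attained and the outliers never occur. All results concern the continuous method on strip decompositions.

## 2. Reduction to scalar modes

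Rescaling space replaces $(k,\sigma,L,\delta,D)$ by $(1,\sigma/k,kL,k\delta,kD)$. **We take $k=1$ unless stated otherwise.**

Let $\Sigma=[0,\infty)$ for waveguides and $\Sigma=\{\operatorname{Re}\lambda\ge0,\ \operatorname{Im}\lambda\ge0\}$ for free space. The numerical range of $A$ lies in $\Sigma$. For $\lambda\in\Sigma$, let $T_N(\lambda)$ be the iteration matrix obtained by replacing $A$ by $\lambda$. Write
$$\Lambda=\lambda+i\sigma=\beta+is,\qquad \zeta=\sqrt{\Lambda-1}=x+iy,\qquad x,y\ge0 .$$
Then
$$2xy=s\ge\sigma,\qquad m:=y^2-x^2=1-\beta\le1. \tag{1}$$

### 2.1 The local map

Suppose $s>0$, or that $|\lambda|$ is large. On $\Omega_j$ the scalar error is
$$c_1e^{-\zeta(z-z_{j-1})}+c_2e^{-\zeta(z_j-z)}.$$
Put
$$v=\frac{\zeta-\alpha}{\zeta+\alpha},\qquad E=e^{-\zeta L_j},\qquad w_1=ve^{-2\zeta\delta_{j-1}},\qquad w_2=ve^{-2\zeta\delta_j}.$$
Here $|v|\le1$, since $\zeta$ and $\alpha$ lie in the closed first quadrant.

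Divide both interface data of the overlap around $z_i$ by $(\zeta+\alpha)e^{\zeta\delta_i}$. Direct substitution shows that the data received and sent by $\Omega_j$ are then
$$g^{\rm in}=(c_1-w_1Ec_2,\ c_2-w_2Ec_1),\qquad g^{\rm out}=(Ec_2-w_1c_1,\ Ec_1-w_2c_2). \tag{2}$$

We use the following *summation principle*. Each interface datum is received by exactly one subdomain and sent by exactly one. At the physical ends the received error data vanish and the sent data are discarded. Hence a common bound for the local maps $g^{\rm in}\mapsto g^{\rm out}$, in a sum-of-squares norm, also bounds the global map.

For a uniform decomposition $w_1=w_2=w$, and the local map is $\begin{pmatrix}b&a\\a&b\end{pmatrix}$ with
$$a=\frac{E(1-w^2)}{1-w^2E^2},\qquad b=-\frac{w(1-E^2)}{1-w^2E^2},\qquad F_\pm:=b\pm a=\frac{\pm E-w}{1\mp wE}. \tag{3}$$
This matrix is normal, so
$$\|T_N(\lambda)\|\le\mathcal R(\lambda):=\max|F_\pm(\lambda)|. \tag{4}$$
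We have
$$|1\mp wE|^2-|E\mp w|^2=(1-|E|^2)(1-|w|^2)\pm4\operatorname{Im}w\operatorname{Im}E.$$
Therefore, for $s>0$,
$$1-\mathcal R(\lambda)\ \text{ has the sign of }\ \sinh(xL)-\tau|\sin(yL)|,\qquad \tau:=\frac{2|\operatorname{Im}w|}{1-|w|^2}. \tag{5}$$
This is a rewriting of the criterion $g_\pm>0$ in [1].

### 2.2 From modes to operators

In free space $A$ is not normal, so we need a functional calculus. Let $\mathcal A$ be the algebra of functions that are continuous on $\Sigma\cup\{\infty\}$ and holomorphic in the interior of $\Sigma$.

**Lemma 4.** There is a unital homomorphism $f\mapsto f(A)$ on $\mathcal A$ sending $(1+\lambda)^{-1}$ to $B=(1+A)^{-1}$, with the following properties.

1. $\|f(A)\|\le K\sup_\Sigma\|f\|$ for every matrix $f$ with entries in $\mathcal A$.
2. $\operatorname{spec}f(A)\subset f(\operatorname{spec}A\cup\{\infty\})$ for scalar $f$.
3. The entries of $T_N(\lambda)$ and of the unnormalised local maps belong to $\mathcal A$ and vanish at $\infty$. Evaluating them at $A$ gives the corresponding operators for the PDE.

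In particular,
$$\|T_N^n\|\le K\sup_{\lambda\in\Sigma}\|T_N(\lambda)^n\|. \tag{6}$$

*Proof.* For waveguides, 1 and 2 follow from the spectral theorem.

In free space, let $\|g\|=1$, $u=Bg$ and $\omega=\langle Bg,g\rangle=\langle u,(1+A)u\rangle$. Then $\operatorname{Im}\omega\le0$ and $\operatorname{Re}\omega\ge\|u\|^2\ge|\omega|^2$. So the numerical range $W(B)$ lies in the closed half-disc that is the image of $\Sigma\cup\{\infty\}$ under $\lambda\mapsto(1+\lambda)^{-1}$.

The Crouzeix–Palencia theorem [11] states that $\|p(B)\|\le(1+\sqrt2)\sup_{W(B)}\|p\|$ for every bounded Hilbert space operator $B$ and every matrix polynomial $p$. By Mergelyan's theorem, polynomials in $(1+\lambda)^{-1}$ are dense in $\mathcal A$. This defines the calculus and proves 1. For 2, apply the characters of a maximal commutative subalgebra containing $B$ to the approximating polynomials.

For 3, let $\Phi(z,\lambda)$ map the two boundary data to the solution of the scalar local problem. This problem is uniquely solvable for all $\lambda\in\Sigma$: for zero data, the imaginary part of the energy identity forces zero Cauchy data. So $\Phi$ is smooth in $z$ and holomorphic in $\lambda$ near $\Sigma$.

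As $\lambda\to\infty$ in $\Sigma$, (1) gives $x\to\infty$. Then (2) shows that the local map tends to zero and that
$$|\partial_z^p\Phi|\le C_p(1+|\lambda|)^{(p-1)/2}.$$
Thus $z\mapsto(1+\lambda)^{-1}\Phi(z,\lambda)$ is $C^2$ with values in $\mathcal A^2$. For data $g\in\operatorname{dom}(A^2)^2$, the function $\Phi(z,A)g$ is therefore $C^2$ with values in $\operatorname{dom}A$, and it solves the local problem. This proves 3 for such data.

The general case follows by density. Indeed, the weak solution $u\in H^1(\Omega_j)$ depends continuously on $L^2$ data. By the equation, so do the traces of $\partial_zu$ on cross-sections, taken in the dual of the form domain of $A$. ∎

If $\lambda$ is an eigenvalue of $A$, separation of variables shows that every eigenvalue of $T_N(\lambda)$ is an eigenvalue of $T_N$.

## 3. The exact limiting spectrum

For a uniform decomposition, [1, Lemmas 2.1 and 3.1] show that $T_N(\lambda)$ is block Toeplitz with characteristic polynomial $p_{N-1}$, where
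$$p_0=1,\qquad p_1=\omega^2-b^2,\qquad p_{j+1}=(\omega^2+a^2-b^2)p_j-a^2\omega^2p_{j-1}.$$

**Proposition 5.** If $ab\neq0$, the zero set of $p_j$ converges in the Hausdorff metric to
$$\Gamma=\{a\cos\theta\pm\sqrt{b^2-a^2\sin^2\theta}:\ 0\le\theta\le\pi\}.$$
Consequently $\rho(T_N(\lambda))\to\mathcal R(\lambda)$.

*Proof.* The argument is of Beraha–Kahane–Weiss type [12]. Let $\mu_\pm$ be the roots of
$$\mu^2-(\omega^2+a^2-b^2)\mu+a^2\omega^2,$$
with $|\mu_+|\ge|\mu_-|$. Choose square roots with $\sqrt{\mu_+}\sqrt{\mu_-}=a\omega$. Then
$$\Pi_\theta(\omega):=\omega^2-2a\omega\cos\theta+a^2-b^2=(\sqrt{\mu_+}-e^{i\theta}\sqrt{\mu_-})(\sqrt{\mu_+}-e^{-i\theta}\sqrt{\mu_-}).$$
Hence $\Gamma=\{|\mu_+|=|\mu_-|\}$. Off $\Gamma$,
$$p_j=\frac{(\mu_+-a^2)\mu_+^j-(\mu_--a^2)\mu_-^j}{\mu_+-\mu_-},\qquad(\mu_+-a^2)(\mu_--a^2)=a^2b^2\ne0 .$$
So $p_j/\mu_+^j$ converges locally uniformly off $\Gamma$ to a function without zeros. The zeros of $p_j$ are uniformly bounded by (4), so they all approach $\Gamma$.

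Off $\Gamma$ we also have
$$\frac1{2j}\log|p_j(\omega)|\to\frac12\log|\mu_+|=\frac1{2\pi}\int_0^\pi\log|\Pi_\theta(\omega)|\,d\theta .$$
The right side is the logarithmic potential of a probability measure with support exactly $\Gamma$. Since $\Gamma$ has zero area, every weak limit of the normalised zero-counting measures has this potential almost everywhere, and so equals this measure. Hence every point of $\Gamma$ is a limit of zeros.

Finally $a\pm b\in\Gamma$, and (4) gives the last claim. ∎

If $\tau|\sin yL|>\sinh xL$, then $w\ne0$, so $ab\neq0$. By (5) and Proposition 5 we obtain:

> **Divergence test.** If $\tau|\sin yL|>\sinh xL$ at an eigenvalue of $A$ with $s>0$, the method diverges for all large $N$.

## 4. Estimates for $\tau$

Assume $s>0$. Write $\alpha=\eta+i$, so that $\eta=0$ for Helmholtz and $\eta=s$ for Maxwell. Put $r=|\zeta|^2$, $t=x/y$, $\theta=2y\delta$, and
$$P=|\alpha|^2-r,\qquad Q=2(\eta y-x),\qquad R=|\alpha|^2+r,\qquad U=2(y+\eta x).$$
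Then
$$v=\frac{-P+iQ}{R+U},\qquad |v|^2=\frac{R-U}{R+U},\qquad P^2+Q^2=|\zeta^2-\alpha^2|^2,\qquad R\ge U\ge2y,$$
and
$$\tau=\frac{|P\sin\theta+Q\cos\theta|}{R\sinh t\theta+U\cosh t\theta}. \tag{7}$$

Call the mode *critical* if $\tau>t$. A non-critical mode has $\tau|\sin yL|\le xL<\sinh xL$, so $\mathcal R(\lambda)<1$ for every $L$.

Direct calculation gives
$$tU+Q=\frac{2\eta r}y,\qquad tU-Q=\frac{2(s-\eta m)}y,$$
$$P+t^2R=\frac{r(|\alpha|^2-m)}{y^2},\qquad P-t^2R=\frac{|\alpha|^2m-r^2}{y^2}. \tag{8}$$
The first three quantities are nonnegative. In particular $|Q|\le tU$. If also $P\le t^2R$, the numerator in (7) is at most $t^2R\theta+tU$, so $\tau\le t$. Hence **every critical mode has $P>0$ and $0<m\le1$**, that is, $0\le\beta<1$.

Define $\varphi\in[0,\pi/2)$ by $2\varphi\equiv\theta\pmod\pi$, so that $\varphi\le y\delta$. For a critical mode, $P\sin2\varphi+Q\cos2\varphi\ge-tU$. It follows that $\varphi>0$ and
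$$t<\tau\le\frac{P\sin2\varphi+Q\cos2\varphi}{R\sinh2t\varphi+U\cosh2t\varphi}. \tag{9}$$

**Lemma 6.** A critical mode has $s<\min\{1/2,\delta\}$ for Maxwell, and $s<\frac14\min\{1,\delta\}$ for Helmholtz.

*Proof for Maxwell.* Since $r^2=m^2+s^2$, (8) gives
$$P-t^2R=\frac{\beta(m-s^2)}{y^2},\qquad tU-Q=4x\beta,\qquad tU+Q=4xr.$$
Using $\sinh2t\varphi\ge t\sin2\varphi$ in (9), we get
$$\frac{\beta m}{y^2}\sin2\varphi>tU-Q\cos2\varphi=4x(\beta\cos^2\varphi+r\sin^2\varphi). \tag{10}$$
The right side is at least $4x\sqrt{\beta r}\sin2\varphi$. So $\sqrt\beta\,m>2sy\sqrt r\ge2sm$, and $s<1/2$.

The right side is also at least $4x\beta m$. Since $\sin2\varphi\le2y\delta$, this gives $s<\delta$.

*Proof for Helmholtz.* Here $P=1-r>0$. From (9), $\sinh X\ge X$ and $\cosh X\ge1+X^2/2$,
$$(1-r)\sin2\varphi>4x\cos^2\varphi+2t^2\big[(1+r)\varphi+2x\varphi^2\big]. \tag{11}$$
Write $p=y^2=\frac12+\epsilon\in(0,1)$.

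*Step 1: $s<1/4$.* We first show that
$$f(\varphi):=\varphi+\tfrac18\varphi^2-\tfrac{25}{16}\sin^2\varphi\ge0\quad\text{on }[0,\pi/2]. \tag{12}$$
On $[0,\pi/4]$, convexity gives $\sin^2\varphi\le2\varphi/\pi$, and $25<8\pi$. On $[\pi/4,\pi/2]$, $f$ is convex, with $f(\pi/3)>0.012$ and $-0.1<f'(\pi/3)<0$. This settles $[\pi/4,\pi/3]$. On $[\pi/3,\pi/2]$ we have $f''>1.8$, so $f>0.012-0.1^2/3.6>0$.

The AM–GM inequality applied to the right side of (11) gives
$$(1-r)^2\sin^2\varphi>8x^3y^{-2}\big[(1+r)\varphi+2x\varphi^2\big].$$
Suppose $s\ge1/4$. The last inequality persists when $x$ decreases with $y$ and $\varphi$ fixed, so we may take $x=1/(8y)$. Then $2x\ge(1+r)/8$. By (12) and $\varphi\ge\sin\varphi$, the bracket is at least $[\frac{23}{16}(1+r)+2x]\sin^2\varphi$. Therefore
$$64\,[p(1-r)]^2>h(p):=\frac{23}{16}\Big(p^{1/2}+p^{-1/2}+\frac{p^{-3/2}}{64}\Big)+\frac1{4p}.$$
Since $0<p(1-r)=\frac{15}{64}-\epsilon^2$, the left side is at most $\frac{225}{64}-15\epsilon^2$. The function $h$ is convex on $(0,1)$, with $h(\frac12)>3.612$ and $|h'(\frac12)|<2.21$. So
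$$15\epsilon^2-2.21|\epsilon|+0.096<0.$$
This is impossible, because $2.21^2<60\cdot0.096$.

*Step 2: $s<\delta/4$.* Otherwise $\varphi\le\psi:=4sy=8xp<1$. Dividing (11) by $\sin2\varphi\le2\varphi$ gives
$$1-r>2x\cot\psi+t^2(1+p).$$
On $(0,1]$ we have $\cot\psi\ge1/\psi-3\psi/8$, because $(1/\psi-\cot\psi)/\psi$ is increasing and $1-\cot1<3/8$. Substituting and multiplying by $p$ gives
$$\epsilon^2<x^2(6p^2-2p-1)=x^2\big(6\epsilon^2+4\epsilon-\tfrac12\big)\le14x^2\epsilon^2 .$$
The first inequality forces $p>1/2$. Then $x^2=s^2/(4p)<1/32$, a contradiction. ∎

**Lemma 7.** A critical mode satisfies

(i) $\tau<\sinh\dfrac1{ey}$;

(ii) $\tau\le\dfrac{\delta}{2y}$ if $\delta\le2/e$.

*Proof.* Put $M=2y\sinh\frac1{ey}$. Then $M\ge2/e$. Also $M\ge1-y^2$, because $\frac1{ey}\ge\log\frac1y$.

*Case $Q\le0$.* This is Helmholtz, or Maxwell with $y^2\le1/2$, since for Maxwell $Q=2x(2y^2-1)$. In both cases $y<1$ and $P/U\le(1-y^2)/(2y)$. For Maxwell this follows from $U=2y(1+2x^2)$ and
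$$P=1-y^2+x^2(4y^2-1)\le(1-y^2)(1+2x^2).$$
The denominator in (9) is at least $Ue^{2t\varphi}>U$.

If $2\varphi\le\pi/2$, then
$$2y\tau<(1-y^2)\sin2\varphi\le\min\{M,\ 2y(1-y^2)\delta\}\le\min\{M,\delta\}.$$
This covers (ii), since $\delta\le2/e$ implies $2\varphi\le4/e<\pi/2$.

If $2\varphi>\pi/2$, Cauchy–Schwarz gives $(2y\tau)^2\le e^{-\pi t}(M^2+4x^2)$. By Lemma 6, $4x^2=2st\le t\le\pi tM^2$. Hence $2y\tau<M$.

*Case $Q>0$.* This is Maxwell with $y^2>1/2$. By Lemma 6,
$$-\tfrac14\le\beta-s^2=1-y^2+x^2(1-4y^2)\le\tfrac12.$$
So
$$(2y\tau)^2\le P^2+Q^2=(\beta-s^2)^2+s^2\le\tfrac12<4/e^2,$$
which proves (i).

For (ii), subtract $t$ in (9) and estimate as for (10), now using $tU-Q\cos2\varphi\ge tU-Q=2s\beta/y$. This gives
$$0<2y(\tau-t)\le2\beta(m\delta-s)/y.$$
Since $y\ge\sqrt m$ and $\beta=1-m$,
$$2y\tau\le\frac{s+2\beta(m\delta-s)}y\le\max\{1,2\beta\}\sqrt m\,\delta\le\delta.\qquad∎$$

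## 5. Proof of Theorem 1

**(a)** Let $\lambda\in\Sigma$, so that $s\ge\sigma_0$. Non-critical modes have $\mathcal R(\lambda)<1$. For a critical mode, Lemma 6 and the definition of $\sigma_0$ give $sL\ge\min\{2/e,\delta\}$. Since $xL=sL/(2y)$, Lemma 7 gives $\tau<\sinh xL$. So $\mathcal R(\lambda)<1$ by (5).

The function $\mathcal R$ is continuous on $\Sigma$ and vanishes at infinity. Hence $q=\sup_\Sigma\mathcal R<1$, and (4) and (6) finish the proof.

**(b)** Here $k,\sigma,L,H$ are unscaled. Choose $y_*\in(0,1)$ such that
$$\frac{1-y_*^2}{2y_*}\Big|\sin\frac{\pi ey_*}2\Big|>\sinh\frac{\sigma L}{2y_*}\qquad\text{and}\qquad \chi:=\frac{L\sqrt{1-y_*^2}}{Hy_*}\notin\mathbb Q. \tag{13}$$
This is possible near $y_*=1/e$, where the inequality reads $\sinh1>\sinh(e\sigma L/2)$.

For fixed $J$, consider the scaled eigenvalues
$$\lambda_j=\Big(\frac{\pi(j_k+j)}{kH}\Big)^2,\qquad j_k=\Big\lfloor\frac{kH}{\pi}\sqrt{1-y_*^2}\Big\rfloor,\qquad 0\le j\le J.$$
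As $k\to\infty$ we have $s=\sigma/k\to0$ and $\zeta_j\to iy_*$. By (7), $\tau_j$ tends to the left side of the inequality in (13), while $\sinh(x_jkL)$ tends to its right side. From $\zeta_j-\zeta_0=(\lambda_j-\lambda_0)/(\zeta_j+\zeta_0)$ we get
$$kL(y_j-y_0)\to-j\pi\chi.$$
Given $\varepsilon>0$, choose $J$ so that these limits are $\varepsilon$-dense modulo $\pi$. Then for every large $k$, some $j\le J$ has $|\sin(y_jkL)|\ge1-2\varepsilon$. For small $\varepsilon$ the divergence test applies.

**(c)** Return to $k=1$. Put $\delta_*=\min\{1,\delta\}$ and $L_*=\min\{1,L\}$. Then $\sigma\le10^{-3}\delta_*L_*/L$.

For any $\omega>0$, the set of $y\in[\frac14,\frac34]$ with $|\sin\omega y|<\frac18\min\{1,\omega\}$ has measure less than $\frac14$. Indeed, it is empty for $\omega\le2$. For $\omega>2$ its measure is at most
$$\Big(\frac\omega{2\pi}+1\Big)\frac{2\arcsin(1/8)}\omega<\frac14.$$
So some $y\in[\frac14,\frac34]$ has both $|\sin yL|\ge L_*/8$ and $|\sin2y\delta|\ge\delta_*/8$.

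Put $x=\sigma/(2y)$, $\lambda=1-y^2+x^2$ and $H=\pi/\sqrt\lambda$. Then $\lambda$ is an eigenvalue of $A$, and
$$t\theta=2x\delta\le xL\le0.002\,\delta_*L_*,\qquad P\ge0.43,\qquad|Q|\le2x\le0.004\,\delta_*.$$
The denominator in (7) is at most $1.51$. Hence
$$\tau|\sin yL|\ge\frac{0.43/8-0.004}{8\cdot1.51}\,\delta_*L_*>0.004\,\delta_*L_*>\sinh xL,$$
and the divergence test applies. ∎

## 6. Proof of Theorem 2

We use an energy balance in the spirit of [5], with weights that depend on the mode and on the overlap. Fix $\lambda\in\Sigma$ and put $X=xL$. We need three estimates.

**First, $X>0.36$.** By (1) and $L\ge4$,
$$4/e^2<(sL)^2=4X^2y^2\le4X^2(1+X^2/16).$$

**Second, $\tau\le\kappa\sinh X$ for every overlap.** For a critical mode this follows from Lemma 7(i), since $1/(ey)\le\kappa X$ and $\sinh\kappa X\le\kappa\sinh X$. For a non-critical mode, use $\sinh X\ge X+X^3/6\ge2X^2/\sqrt6$ to get
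$$\tau\le t=\frac{2X^2}{sL^2}\le\frac{\sqrt6}{4\sigma L}\sinh X\le\kappa\sinh X .$$

**Third, $|w|\le e^{-\gamma}$ for every overlap.** We have $|v|\le e^{-U/R}$. For both values of $\eta$, the bound $y^2\le1+x^2$ gives $U/R\ge y/(1+x^2)$. Thus
$$-\log|w|\ge\frac\sigma{2x(1+x^2)}+2x\delta .$$
By AM–GM, this is at least $\sqrt{2\sigma\delta}$ if $x\le1$, and at least $2(\sigma\delta^3)^{1/4}$ if $x\ge1$. In particular $0.86\gamma\le1-|w|^2\le1$.

**The upper bound.** Give each normalised datum the weight $(1-|w|^2)^{-1}$ of its overlap, and let $\|\cdot\|_*$ be the resulting weighted Euclidean norm. Apply the identity
$$|p-wp'|^2-|p'-wp|^2=(1-|w|^2)(|p|^2-|p'|^2)-4\operatorname{Im}w\,\operatorname{Im}(p\overline{p'})$$
to (2), with $(p,p')=(c_1,Ec_2)$ and $(c_2,Ec_1)$. The second estimate and $L_j\ge L$ give $2\tau|E|\le\kappa(1-|E|^2)$. So
$$\|g^{\rm in}\|_*^2-\|g^{\rm out}\|_*^2\ge(1-\kappa)(1-|E|^2)|c|^2,\qquad\|g^{\rm in}\|_*^2\le\frac{(1+|E|)^2}{0.86\gamma}|c|^2 .$$
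Moreover $0.86\,\frac{1-|E|}{1+|E|}\ge0.86\tanh0.18>\frac17$. By the summation principle, the normalised iteration matrix $\widehat T$ satisfies
$$\|\widehat T\|_*\le\big(1-(1-\kappa)\gamma/7\big)^{1/2}\le q:=e^{-(1-\kappa)\gamma/14}.$$

If all overlaps are equal, the weights and normalising factors are constant, so $\|T_N(\lambda)\|\le q$.

Otherwise $T_N(\lambda)=Z\widehat TZ^{-1}$, where $Z$ is diagonal with entries $e^{\zeta\delta_i}$, and $\|Z^{-1}\|\le1$. For the two overlaps of $\Omega_j$ we have $|e^{\zeta\delta_i}w|\le1$, and $|e^{\zeta\delta_i}E|\le1$ because $\delta_i\le L_j$. So (2) gives $\|Z\widehat T\|\le2/(1-e^{-0.36})$. For $n\ge1$,
$$\|T_N(\lambda)^n\|\le\frac2{1-e^{-0.36}}\,(0.86\gamma)^{-1/2}q^{n-1}\le8\gamma^{-1/2}q^n .$$
Now apply (6).

**The lower bound.** We may assume $\gamma<1/5$. Take $x=\gamma/\delta$ and $y=\sigma/(2x)$. There are two cases.

* If $\gamma^2=\sigma\delta$, then $y<1$, $\sigma/x=\gamma$ and $X\gamma=\sigma L>2/e$. So $e^{-2X}\le1/(2eX)\le\gamma/4$.
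* If $\gamma^4=\sigma\delta^3$, then $y/x=\sqrt{\sigma\delta}/2<1$, $\sigma/x^3=\gamma$ and $X^3\gamma=\sigma L^3>3$. So $e^{-2X}\le3/(4X^3)\le\gamma/4$.

In both cases $\lambda=1+x^2-y^2>0$ is an eigenvalue of $A$ for $H=\pi/\sqrt\lambda$, and
$$1-|v|^2\le\frac{2\sigma}{x(1+x^2)}\le2\gamma.$$
Thus $|w|=|v|e^{-2\gamma}\ge1-4\gamma$. By (3),
$$\mathcal R(\lambda)\ge|b|\ge|w|(1-2|E|^2)\ge1-5\gamma.$$
Proposition 5 completes the proof. ∎

## 7. Proof of Theorem 3

The supremum in (6) includes undamped values of $\lambda$, so we work with the eigenvalues of $A$ instead. We show that each critical mode loses enough energy through $\partial D$.

**Lemma 8.** A critical Helmholtz mode has $\mathcal R(\lambda)<1$ if $sL\ge|\Lambda|$ or if $sL\ge\sqrt3P$.

*Proof.* By (7), $(2y\tau)^2\le P^2+4x^2=|\Lambda|^2$. The first condition therefore gives $\tau\le xL$.

The second condition gives $\tau^2\le t^2(1+y^2L^2/3)$. We have
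$$(1+Y^2/3)\sin^2Y\le Y^2.$$
This is trivial for $Y^2\ge3/2$. Otherwise it follows from the series $\sin^{-2}Y=Y^{-2}+\frac13+\cdots$, whose coefficients are nonnegative.

In both cases $\tau|\sin yL|\le xL<\sinh xL$. ∎

**Lemma 9.** Let $D$ be as in Theorem 3(b), and let $\lambda$ be an eigenvalue of $A$, with $\beta=\operatorname{Re}\lambda$. Then $\operatorname{Im}\lambda>0$ and
$$2\beta\le\ell\,(1+\sqrt\beta)^2\operatorname{Im}\lambda. \tag{14}$$
If $D$ is an interval of length $H$, then also
$$H\operatorname{Im}\lambda\ge2G(\lambda),\qquad G(\lambda):=1+|\lambda|-|1-\lambda|. \tag{15}$$

*Proof.* Let $\phi$ be an eigenfunction with $\|\phi\|=1$. Green's formula gives $\|\nabla\phi\|^2=\beta$ and $\int_{\partial D}|\phi|^2=\operatorname{Im}\lambda$. Rellich's identity, obtained with the multiplier $\xi\cdot\nabla\bar\phi$, reads
$$2\beta=\int_{\partial D}\Big[2\operatorname{Re}(\partial_\nu\phi\ \xi\cdot\nabla\bar\phi)-(\xi\cdot\nu)|\nabla\phi|^2+\beta(\xi\cdot\nu)|\phi|^2\Big]-2\operatorname{Im}\lambda\,\operatorname{Im}\int_D\phi\ \xi\cdot\nabla\bar\phi .$$
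It is valid on star-shaped Lipschitz domains for $\phi\in H^1(D)$ with $\Delta\phi\in L^2(D)$ and $\partial_\nu\phi\in L^2(\partial D)$, by Nečas' boundary regularity theorem and density; see [13, Theorem 4.24] and [14].

Since $|\partial_\nu\phi|=|\phi|$, the first two terms in the bracket sum to at most $|\xi|^2|\phi|^2/(\xi\cdot\nu)\le\ell|\phi|^2$. Also $|\xi|\le\ell$ on $\overline D$. The right side is therefore at most $\ell(1+\beta+2\sqrt\beta)\operatorname{Im}\lambda$, which is (14).

If $\operatorname{Im}\lambda=0$, then $\beta=0$. So $\phi$ would be constant with zero trace, which is impossible.

For an interval, write $\lambda=\mu^2$ with $\mu=\mu_1+i\mu_2$ and $\mu_1,\mu_2>0$. The eigenvalue equation is $(1+\mu)^2e^{i\mu H}=(1-\mu)^2e^{-i\mu H}$. Taking moduli,
$$\mu_2H=\log\frac{|1+\mu|}{|1-\mu|}\ge2\,\frac{|1+\mu|-|1-\mu|}{|1+\mu|+|1-\mu|}=\frac{4\mu_1}{1+|\lambda|+|1-\lambda|}.$$
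Multiply by $2\mu_1$ and use $4\mu_1^2=(1+|\lambda|)^2-|1-\lambda|^2$ to obtain (15). ∎

**Proof of (a) and (b).** Let $\lambda$ be an eigenvalue of $A$. By Lemma 9, $s>0$. We claim that $\mathcal R(\lambda)<1$. We may assume the mode is critical, so that $0\le\beta<1$ and $0<P=1-|1-\Lambda|\le\beta$.

In case (b), (14) gives $s\ge\beta/(2\ell)$. So $sL\ge\sqrt3P$, and Lemma 8 applies.

In case (a), the ratio $G(\beta+is)/s$ is nonincreasing in $s$, because
$$G-s\,\partial_sG=1+\frac{\beta^2}{|\Lambda|}-\frac{(1-\beta)^2}{|1-\Lambda|}\ge0 .$$
So (15) gives
$$sH\ge2G(\Lambda)=2(P+|\Lambda|).$$

* If $L\ge H/3$, then $sL\ge\frac23(P+|\Lambda|)$. This is at least $|\Lambda|$ when $2P\ge|\Lambda|$, and at least $2P$ otherwise.
* If $L\ge H/4+1$, then $sL\ge\frac12(P+|\Lambda|)+s\ge|\Lambda|$, because $|\Lambda|-P=|\Lambda|+|1-\Lambda|-1\le2s$.

Lemma 8 again applies, and the claim follows.

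The operator $A$ has compact resolvent and $F_\pm(\infty)=0$. By Lemma 4, the operators $S_\pm=F_\pm(A)$ commute and have spectral radii below some $q<1$. Following Rota [15], define
$$\|g\|_\circ^2=\sum_{i,j\ge0}q^{-2(i+j)}\|S_+^iS_-^jg\|^2 .$$
This is a Hilbert norm equivalent to the $L^2(D)$ norm. It does not depend on $N$, and $\|S_\pm\|_\circ\le q$.

The local map acts as $S_\pm$ on the mutually orthogonal subspaces $\{(g,\pm g)\}$, so it has norm at most $q$. The summation principle gives $\|T_N\|_\circ\le q$ for every $N$. Equivalence of the norms gives $\|T_N^n\|\le Cq^n$.

**Proof of (c).** We use unscaled variables, so that $\zeta^2=\lambda-k^2$ and $\alpha=ik$. Criterion (5) is unchanged.

The function $\cos\mu(\xi-H/2)$ is an eigenfunction when $\cot(\mu H/2)=-i\mu/k$. The implicit function theorem at $\mu=\pi/H$, $1/k=0$ gives an eigenvalue
$$\lambda=\frac{\pi^2}{H^2}\Big(1+\frac{4i}{kH}+O(k^{-2})\Big).$$
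Since $\zeta=ik-i\lambda/(2k)+O(k^{-3})$,
$$x=\frac{2\pi^2}{k^2H^3}+O(k^{-3}),\qquad y=k+O(k^{-1}),\qquad v=-\frac{\pi^2}{4k^2H^2}+O(k^{-3}).$$
Therefore
$$\frac{\tau|\sin yL|}{\sinh xL}=\frac H{4L}\,|\sin(kL)\sin(2k\delta)|+o(1),$$
and the divergence test applies. ∎

For any fixed $L$, the same mode has $|a|=1-O(k^{-2})$ and $ab\ne0$. By Proposition 5, when $\sigma=0$ any $N$-independent rate in Theorem 3(a) satisfies $1-q=O(k^{-2})$. So without absorption the method is scalable, but its $N$-independent rate is not $k$-robust.
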